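\documentclass[12pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[all,cmtip]{xy}
\usepackage{lmodern}
\usepackage[hidelinks]{hyperref}
\usepackage[margin=2.5cm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{introthm}{Theorem \ref{thmmain}}
\newtheorem*{introprop}{Proposition \ref{propbase}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}

\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\Cat}{\mathrm{Cat}_{\infty}}
\newcommand{\Ext}{\mathrm{Ext}}

\title{Smallness of indexed $(\infty,1)$-categories\\ by context extension}
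\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Stenzel showed that an indexed $(\infty,1)$-category over a left exact base is represented by an internal $(\infty,1)$-category if and
only if it is globally small and locally small. We give a proof by a single induction, whose step applies the definition of each of the
two conditions once. It needs no closure properties of comprehension schemes, and it constructs the internal $(\infty,1)$-category over
any base with a terminal object.
\end{abstract}

\section{Introduction}

\subsection*{Smallness as comprehension}

B\'{e}nabou characterized the fibrations that come from internal categories as the locally small fibrations with a generic object
\cite[Th\'{e}or\`{e}me 2]{benabou}; see \cite{sterling} for the appropriate notion of generic object. The $(\infty,1)$-categorical
counterpart is the main theorem of Stenzel's paper \cite[Theorem 5.15]{stenzel}. There, an indexed $(\infty,1)$-category
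$\cE\colon\cC^{op}\rightarrow\Cat$ is called small if it is the externalization of a complete Segal object in $\cC$. Write $\cE_n$ for
the presheaf of chains of $n$ morphisms in $\cE$. Then global smallness and local smallness are two comprehension schemes, which ask that
\[\cE_0\rightarrow\ast\qquad\text{and}\qquad\cE_1\rightarrow\cE_0\times\cE_0\]
be representable natural transformations.

Stenzel's proof, the only one known to us, has two parts. The first exchanges these two schemes for representability of the presheaves
$\cE_0$ and $\cE_1$. It goes through \cite[Corollary 3.32]{stenzel}, and so draws on composition, finite limit and cancellation
properties of representable transformations and of comprehension schemes \cite[Lemmata 2.11 and 3.28]{stenzel}. The second part builds
the remaining levels as iterated pullbacks in $\cC$ and assembles them into a complete Segal object
\cite[Proposition 5.14]{stenzel}. A fibrational form of the second part is due to Rasekh \cite[Section 4.1]{rasekh}.

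The observation of this note is that the two schemes already produce every level as they stand. Following Awodey \cite{awodey} and
Stenzel, think of a representable transformation as a rule for context extension. Global smallness allows one to extend a context by an
object, and local smallness allows one to extend it by a morphism between two objects already declared. Starting from the empty context
and using the rules in turn, one obtains
\[x_0:\mathrm{Ob},\ \ x_1:\mathrm{Ob},\ \ f_1:\mathrm{Hom}(x_0,x_1),\ \ \dots,\ \ x_n:\mathrm{Ob},\ \ f_n:\mathrm{Hom}(x_{n-1},x_n).\]
This context represents $\cE_n$. One cartesian square turns this description into a proof.

The ingredients are not new. The description of local smallness by a representable transformation of presheaves appears for ordinary
fibrations in notes of B\'{e}nabou and Streicher \cite{bs}. The square is a standard form of the Segal condition, used for another
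purpose in \cite[Section 3.2]{hs}. The assembly of the levels (Lemma~\ref{lemlevels}) is the same Yoneda argument as in
\cite[Proposition 5.14]{stenzel}. Our contribution is the induction, which replaces all the rest.

\subsection*{Outline of the paper and main results}

Section~\ref{secpre} contains the definitions. In Section~\ref{secproof} we prove Stenzel's theorem, without using any result of
\cite{stenzel} or \cite{rasekh}.

\begin{introthm}
Over an $(\infty,1)$-category with finite limits, the small indexed $(\infty,1)$-categories are exactly those which are both globally
small and locally small.
\end{introthm}

The induction forms no pullbacks in the base beyond those supplied by the two schemes. Section~\ref{secbase}, which is not needed for the
theorem, uses this to determine what each implication requires.

\begin{introprop}
Global and local smallness together imply smallness over $\cC$ if and only if $\cC$ has a terminal object. The converse implication holds
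over $\cC$ if and only if $\cC$ has binary products and pullbacks.
\end{introprop}

\begin{notation}
From now on we write ``$\infty$-category'' for ``$(\infty,1)$-category''. The $\infty$-categories of spaces and of small
$\infty$-categories are $\cS$ and $\Cat$. The base $\cC$ is locally small but may be large. We write
$\hat{\cC}=\mathrm{Fun}(\cC^{op},\cS)$ for its presheaves, $\ast$ for the terminal presheaf, and
$s\cC=\mathrm{Fun}(\Delta^{op},\cC)$ for its simplicial objects.
\end{notation}

\section{Preliminaries on indexed and internal $\infty$-categories}\label{secpre}

We use two standard facts, both of which already enter the definition of externalization in \cite{stenzel}.
\begin{itemize}
\item[(Y)] The Yoneda embedding $y\colon\cC\rightarrow\hat{\cC}$ is fully faithful and preserves the limits that exist in $\cC$
\cite[Propositions 5.1.3.1 and 5.1.3.2]{lurie}. Limits in $\hat{\cC}$ are computed pointwise.
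\item[(N)] The nerve $N\colon\Cat\rightarrow s\cS$, given by $N(\cD)_n=\Cat(\Delta^n,\cD)$, is an equivalence onto the full
$\infty$-subcategory $\mathrm{CS}(\cS)$ of Rezk's complete Segal spaces \cite{rezk}. Its inverse $U$ is the derived first row functor
\cite[Theorems 4.11 and 4.12]{jt}; see also \cite{hs}.
\end{itemize}
The functor $U$ is denoted $\mathrm{Ho}_{\infty}(p_h)$ in \cite{stenzel}.

\begin{definition}\label{defrep}
A presheaf is \emph{representable} if it is equivalent to $y(C)$ for some $C\in\cC$. A morphism $F\rightarrow G$ in $\hat{\cC}$ is a
\emph{representable transformation} if the presheaf $A\times_G F$ is representable whenever $A\rightarrow G$ is a morphism with $A$
representable.
\end{definition}

\begin{definition}\label{defgl}
A \emph{$\cC$-indexed $\infty$-category} is a functor $\cE\colon\cC^{op}\rightarrow\Cat$. Let $\cE_{\bullet}\in s\hat{\cC}$ be the
transpose of $N\circ\cE$, so that $\cE_n(C)=\Cat(\Delta^n,\cE(C))$. Then $\cE$ is
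\begin{enumerate}
\item \emph{globally small} if $\cE_0\rightarrow\ast$ is a representable transformation;
\item \emph{locally small} if $(d_1,d_0)\colon\cE_1\rightarrow\cE_0\times\cE_0$ is a representable transformation.
\end{enumerate}
\end{definition}

These are the comprehension schemes for $\emptyset\rightarrow\Delta^0$ and $\partial\Delta^1\rightarrow\Delta^1$ of
\cite[Examples 3.19 and 3.23]{stenzel}.

\begin{definition}\label{defsmall}
A simplicial object $X\in s\cC$ is a \emph{complete Segal object} if $\cC(C,X_{\bullet})$ is a complete Segal space for all $C\in\cC$.
Its \emph{externalization} $\Ext(X)$ is the composite
\[\cC^{op}\xrightarrow{\ \cC(-,X_{\bullet})\ }\mathrm{CS}(\cS)\xrightarrow{\ U\ }\Cat.\]
A $\cC$-indexed $\infty$-category is \emph{small} if it is equivalent to $\Ext(X)$ for some such $X$.
\end{definition}

\begin{remark}
If $\cC$ has pullbacks, this agrees with \cite[Definitions 5.2, 5.3, 5.6 and 5.7]{stenzel}. There one requires the Segal maps
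$X_n\rightarrow X_1\times_{X_0}\dots\times_{X_0}X_1$ and the degeneracy $X_0\rightarrow\mathrm{Equiv}(X)$ to be equivalences, where
$\mathrm{Equiv}(X)$ is an iterated pullback of levels of $X$. For $\cC=\cS$ these conditions describe the complete Segal spaces. In
general they can be tested on the functors $\cC(C,-)$, which preserve pullbacks and jointly reflect equivalences.
\end{remark}

\section{Smallness by context extension}\label{secproof}

We begin by unwinding Definition~\ref{defsmall}.

\begin{lemma}\label{lemlevels}
Over any base $\cC$, an indexed $\infty$-category $\cE$ is small if and only if every presheaf $\cE_n$ is representable.
\end{lemma}
\begin{proof}
Since $U$ is inverse to $N$, an equivalence $\cE\simeq\Ext(X)$ amounts to an equivalence $\cE_{\bullet}\simeq y\circ X$ in
$s\hat{\cC}$. So if $\cE$ is small, every $\cE_n$ is representable. Conversely, suppose that
$\cE_{\bullet}\colon\Delta^{op}\rightarrow\hat{\cC}$ lands in the full $\infty$-subcategory of representables. As $y$ is an equivalence
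onto this subcategory, $\cE_{\bullet}\simeq y\circ X$ for some $X\in s\cC$. Each $\cC(C,X_{\bullet})\simeq N(\cE(C))$ is a complete Segal
space, so $X$ is a complete Segal object and $\cE\simeq\Ext(X)$.
\end{proof}

\begin{theorem}[Stenzel]\label{thmmain}
Suppose $\cC$ has finite limits. A functor $\cE\colon\cC^{op}\rightarrow\Cat$ is small if and only if it is globally small and locally
small.
\end{theorem}
\begin{proof}
Suppose $\cE$ is globally small and locally small. By Lemma~\ref{lemlevels} it suffices to show that $\cE_n$ is representable, which we
do by induction on $n$. The presheaf $\ast$ is representable because $\cC$ has a terminal object. Hence so is
$\cE_0\simeq\ast\times\cE_0$, by global smallness.

For $n\geq 0$, restriction along inclusions of subcategories of $[n+1]$ gives a commutative diagram
\begin{equation}\label{diagstep}
\begin{gathered}
\xymatrix@C=3.5em{
\cE_{n+1}\ar[r]\ar[d] & \cE_n\times\cE_0\ar[r]^(.55){\pi_1}\ar[d]^{v\times 1} & \cE_n\ar[d]^{v}\\
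\cE_1\ar[r]_(.42){(d_1,d_0)} & \cE_0\times\cE_0\ar[r]_(.55){\pi_1} & \cE_0.
}
\end{gathered}
\end{equation}
The upper left map records the first $n$ morphisms and the last object of a chain, the left vertical map records its last morphism, and
$v$ evaluates at the vertex $n$. The outer rectangle is cartesian by the Segal condition for the nerves $N(\cE(C))$. The right square is
cartesian, and therefore so is the left one. Now let $\cE_n$ be representable. Then $\cE_n\times\cE_0$ is representable by global
smallness. By the left square and local smallness, so is $\cE_{n+1}$.

Conversely, suppose $\cE$ is small, so that $\cE_0$ and $\cE_1$ are representable. By (Y), a finite limit of representables is
representable. For representable $A$, this applies to $A\times\cE_0$ and to every pullback $A\times_{\cE_0\times\cE_0}\cE_1$. Thus $\cE$
is globally small and locally small.
\end{proof}

\begin{remark}
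Stenzel's Corollary 3.32 proves more than his theorem needs, and his argument can be shortened by extracting only the relevant
implications. Even then it treats $\cE_1$ and the higher levels separately, and it uses pullbacks in $\cC$ for the latter. Above, $\cE_1$
is the case $n=0$ of the one inductive step. That step invokes only Definition~\ref{defrep}; not even closure of representable
transformations under composition is used.
\end{remark}

\section{The hypotheses on the base}\label{secbase}

Definitions~\ref{defgl} and \ref{defsmall} make sense over every base. The assumption of finite limits in Theorem~\ref{thmmain} splits
between the two implications as follows. The necessity in Part 2 is essentially \cite[Example 3.25]{stenzel}.

\begin{proposition}\label{propbase}
Let $\cC$ be an $\infty$-category.
\begin{enumerate}
\item All globally small and locally small $\cC$-indexed $\infty$-categories are small if and only if $\cC$ has a terminal object.
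\item All small $\cC$-indexed $\infty$-categories are globally small and locally small if and only if $\cC$ has binary products and
pullbacks.
\end{enumerate}
In particular, the conclusion of Theorem~\ref{thmmain} holds for all $\cE$ over $\cC$ exactly when $\cC$ has finite limits.
\end{proposition}
\begin{proof}
For Part 1, the induction in the proof of Theorem~\ref{thmmain} used only a terminal object of $\cC$. For necessity, let $\cE$ be
constant with value $\Delta^0$. Both maps in Definition~\ref{defgl} are equivalences, and hence representable transformations. If $\cE$
is small, then $\cE_0\simeq\ast$ is representable, so $\cC$ has a terminal object.

For Part 2, the last paragraph of that proof used only binary products and pullbacks. For necessity, let $D\in\cC$ and regard
$\cE=y(D)$ as an indexed $\infty$-groupoid. Each $\Delta^n$ is weakly contractible, so $\cE_{\bullet}$ is constant with value $y(D)$, and
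$\cE$ is small by Lemma~\ref{lemlevels}. Its global smallness says that $y(C)\times y(D)$ is representable for all $C$. As $D$ is
arbitrary, $\cC$ has binary products. Its local smallness says that the diagonal of $y(D)$ is a representable transformation. Given
$C\rightarrow D\leftarrow C'$, the presheaf $y(C)\times_{y(D)}y(C')$ is the pullback of this diagonal along
$y(C\times C')\rightarrow y(D)\times y(D)$. It is therefore representable, and so $\cC$ has pullbacks.
\end{proof}

\begin{thebibliography}{10}

\bibitem{awodey}
S.~Awodey, \emph{Natural models of homotopy type theory}, Math. Structures Comput. Sci. \textbf{28} (2018), 241--286.

\bibitem{benabou}
J.~B\'{e}nabou, \emph{Fibrations petites et localement petites}, C. R. Acad. Sci. Paris S\'{e}r. A \textbf{281} (1975), 897--900.

\bibitem{bs}
J.~B\'{e}nabou and T.~Streicher, \emph{$\mathrm{Fib}/\mathbf{B}$ within $\widehat{\mathbf{B}}$}, unpublished notes, 2002,
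\url{https://www2.mathematik.tu-darmstadt.de/~streicher/FIBR/FibPsh.pdf}.

\bibitem{hs}
F.~Hebestreit and J.~Steinebrunner, \emph{A short proof that Rezk's nerve is fully faithful}, arXiv:2312.09889.

\bibitem{jt}
A.~Joyal and M.~Tierney, \emph{Quasi-categories vs Segal spaces}, Categories in algebra, geometry and mathematical physics, Contemp.
Math., vol.~431, Amer. Math. Soc., 2007, pp.~277--326.

\bibitem{lurie}
J.~Lurie, \emph{Higher topos theory}, Annals of Mathematics Studies, vol.~170, Princeton University Press, 2009.

\bibitem{rasekh}
N.~Rasekh, \emph{Cartesian fibrations and representability}, arXiv:1711.03670.

\bibitem{rezk}
C.~Rezk, \emph{A model for the homotopy theory of homotopy theory}, Trans. Amer. Math. Soc. \textbf{353} (2001), 973--1007.

\bibitem{stenzel}
R.~Stenzel, \emph{$(\infty,1)$-Categorical comprehension schemes}, arXiv:2010.09663. Numbering refers to the revised version, in which
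externalization is treated in Section~5.

\bibitem{sterling}
J.~Sterling, \emph{What should a generic object be?}, Math. Structures Comput. Sci. \textbf{33} (2023), 46--67.

\end{thebibliography}

\end{document}
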